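\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[The $\mathcal D$-module $R_f$ has finite length]{A short characteristic-free proof that the $\mathcal D$-module $R_f$ has finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The localization of a polynomial ring over a field at a non-zero element has finite length over the ring of differential operators. We prove this in all characteristics at once, using Taylor's formula, one application of the product rule and a count of monomials. The proof needs no filtration on the ring of operators and no theory of holonomic modules.
\end{abstract}

\maketitle

\section{Introduction.}
We fix an arbitrary field $k$, the polynomial ring $R=k[x_1,\dots,x_n]$ and a non-zero $f\in R$ of degree $d$. We write $\mathcal D$ for the ring of $k$-linear differential operators of $R$. Our purpose is to simplify the proof of the following known result.

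\begin{theorem}\label{main}
The $\mathcal D$-module $R_f$ has finite length. This length is at most $(2d+1)^n$.
\end{theorem}

Finiteness was proved by J.~Bernstein \cite{Be1,Be2} in characteristic $0$ and by R.~B\o gvad \cite{Bo} in characteristic $p>0$. G.~Lyubeznik \cite{Ly}, building on work of V.~Bavula \cite{Ba}, gave a characteristic-free proof. It bounds the growth of every $\mathcal D$-module from below by means of associated primes, separating transcendence bases, extension of scalars and the structure of modules supported at a point.

The shortest earlier route we know is A.~Joseph's proof of Bernstein's inequality \cite[9.4.2]{Co}. It was carried over to characteristic $p>0$ in \cite[\S\S 3--4]{Ba}, and was developed into a general finite length theorem in \cite[\S 3]{AHJNTW}. There one sets up the monomial basis of $\mathcal D$ and the Bernstein filtration $\mathcal F$, and proves by commutator calculations that $1\in\mathcal F_i\delta\mathcal F_i$ for every non-zero operator $\delta\in\mathcal F_i$. For a non-zero element $z$ of a module, this embeds $\mathcal F_i$ in ${\rm Hom}_k(\mathcal F_iz,\mathcal F_{2i}z)$ and so bounds a product of two dimensions from below. Finally one adds up the resulting estimates over filtered subquotients of $R_f$.

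We replace these steps by one observation: \emph{if a polynomial $g$ kills a generic linear combination of some elements of a module, then $g^2$ kills each of them}. To see it, differentiate with respect to the coefficients of the combination. It follows that no non-zero polynomial of low degree kills a generic combination of the derivatives of a non-zero element. A long chain of submodules of $R_f$ would then produce more linearly independent polynomials of bounded degree than there are monomials.

The two formulas in Section 2 are classical, and versions of both occur in the Joseph--Bavula route. The idea of bounding length by comparing rates of growth is Bernstein's. The observation above is a commutative form of the generic vector argument from the theory of locally linearly dependent operators \cite{Am,BS}. What we have not found in the literature is its application to $\mathcal D$-modules, Proposition \ref{generic}. None of the cited results is used in our proof.

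\section{Preliminaries.}
We use multi-index notation, with $t=(t_1,\dots,t_n)$ a second set of variables. The divided derivatives $D_\alpha=\frac{1}{\alpha!}\partial^\alpha$ are defined over any field by Taylor's formula
$$g(x+t)=\sum_\alpha D_\alpha(g)\,t^\alpha\qquad (g\in R),$$
and $\mathcal D$ is the subring of ${\rm End}_kR$ generated by $R$ and the $D_\alpha$. The natural action of $\mathcal D$ on $R_f$ is determined by the Leibniz rule, which says that Taylor's formula persists for fractions:
\begin{equation}\label{taylor}
\frac{a(x+t)}{f(x+t)^c}=\sum_\alpha D_\alpha\Bigl(\frac{a}{f^c}\Bigr)\,t^\alpha\quad\text{in }R_f[[t]]\qquad(a\in R,\ c\geq 0).
\end{equation}

\begin{proposition}\label{parts}
For $h\in R$, the following equality holds in $\mathcal D$, the left side being multiplication by the polynomial $D_\alpha(h)$:
$$D_\alpha(h)=\sum_{\beta+\gamma=\alpha}(-1)^{|\beta|}D_\gamma\cdot h\cdot D_\beta.$$
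\end{proposition}

\emph{Proof.} For $g\in R$ we have $h(x)g(x-t)=\sum_\beta(-1)^{|\beta|}hD_\beta(g)\,t^\beta$. Substituting $x+t$ for $x$ gives
$$h(x+t)g(x)=\sum_{\beta,\gamma}(-1)^{|\beta|}D_\gamma\bigl(hD_\beta(g)\bigr)\,t^{\beta+\gamma}.$$
Now compare the coefficients of $t^\alpha$. \qed

\begin{proposition}\label{poles}
If $a\in R$ has degree at most $e$ and $|\beta|\leq r$, then $f^{c+r}D_\beta(a/f^c)$ is a polynomial of degree at most $e+rd$.
\end{proposition}

\emph{Proof.} Put $u=f(x+t)-f(x)$, which lies in the ideal $(t_1,\dots,t_n)$. By (\ref{taylor}) and the binomial series, whose coefficients are integers, the element in question is the coefficient of $t^\beta$ in
$$f^{c+r}\,\frac{a(x+t)}{(f+u)^c}=\sum_{j\geq 0}\binom{-c}{j}\,a(x+t)\,u^jf^{r-j}.$$
Only the terms with $j\leq r$ contribute. Each of them is a polynomial of degree at most $e+rd$ in $x$. \qed

\section{Proof of Theorem \ref{main}}

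For an integer $m\geq 0$, let $y$ be a family of indeterminates $y_\beta$, one for each $\beta$ with $|\beta|\leq 2m$. If $M$ is a $\mathcal D$-module, then $M[y]=M\otimes_kk[y]$ is a module over $R[y]$. For $z\in M$ we set
$$w(z)=\sum_{|\beta|\leq 2m}y_\beta D_\beta z\in M[y].$$

\begin{proposition}\label{generic}
If $g\in R[y]$ is non-zero of degree at most $m$ in $x$, and $g\,w(z)=0$, then $z=0$.
\end{proposition}

\emph{Proof.} Differentiating $g\,w(z)=0$ with respect to $y_\beta$ gives
$$\frac{\partial g}{\partial y_\beta}\,w(z)+g\,D_\beta z=0.$$
Multiplication by $g$ kills the first term, so $g^2D_\beta z=0$. View $g^2\neq 0$ as a polynomial in $y$ and let $h\in R$ be one of its non-zero coefficients. Then $\deg h\leq 2m$ and, as $D_\beta z$ does not involve $y$, we have $hD_\beta z=0$ whenever $|\beta|\leq 2m$.

Let $x^\alpha$ be a monomial of top degree in $h$. Since $|\alpha|\leq 2m$, Proposition \ref{parts} gives $D_\alpha(h)z=0$. But $D_\alpha(h)$ is the coefficient of $x^\alpha$ in $h$, a non-zero element of $k$. Hence $z=0$. \qed

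\medskip

\emph{Proof of Theorem \ref{main}.} Let $M_0\subsetneq M_1\subsetneq\dots\subsetneq M_\ell$ be $\mathcal D$-submodules of $R_f$, and pick $z_s\in M_s\setminus M_{s-1}$ for $1\leq s\leq\ell$. Choose $c$ and $e$ so that every $f^cz_s$ is a polynomial of degree at most $e$.

For each $m$, the elements
\begin{equation}\label{family}
x^\gamma w(z_s)\qquad(|\gamma|\leq m,\ 1\leq s\leq\ell)
\end{equation}
are linearly independent over $k[y]$. Indeed, a non-trivial relation among them has the form
$$g_1w(z_1)+\dots+g_sw(z_s)=0,$$
where the $g_i\in R[y]$ have degree at most $m$ in $x$ and $g_s\neq 0$. Then $g_sw(z_s)\in M_{s-1}[y]$. Proposition \ref{generic}, applied in $R_f/M_{s-1}$, gives $z_s\in M_{s-1}$, a contradiction.

By Proposition \ref{poles}, multiplication by $f^{c+2m}$ turns the elements (\ref{family}) into polynomials of degree at most $(2d+1)m+e$ in $x$. Such polynomials form a free $k[y]$-module whose rank is the number of monomials in $x$ of at most that degree. Therefore
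$$\ell\binom{m+n}{n}\leq\binom{(2d+1)m+e+n}{n}.$$
Dividing by $m^n/n!$ and letting $m\to\infty$, we get $\ell\leq(2d+1)^n$. \qed

\section{Some remarks and open problems}

1. The same argument shows that every module that is holonomic in the sense of \cite{Ly} has finite length. Such a module $M$ is an ascending union of $k$-subspaces $G_i$ with $x^\gamma D_\beta G_i\subset G_{i+|\gamma|+|\beta|}$ and $\dim_kG_i\leq Ci^n$ for large $i$. Given a chain of $\ell$ proper inclusions of submodules of $M$, pick the $z_s$ as above and choose $e$ so that they all lie in $G_e$. The elements (\ref{family}) are again independent, and they lie in $G_{3m+e}[y]$. Hence $\ell\binom{m+n}{n}\leq C(3m+e)^n$ for large $m$, and $\ell\leq 3^n\,n!\,C$.

\medskip

2. Theorem \ref{main} contains the whole of \cite[Theorem 1.1]{Ly}, which asserts finiteness only. Our numerical bound is not the best known one: in \cite[\S 3]{KMSZ} the bound $(d+1)^n$ is extracted from the proof in \cite{Ly}. The factor $2$ in ours comes from passing from $g$ to $g^2$. Is there an equally short proof of the bound $(d+1)^n$?

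\medskip

3. In \cite[\S 4]{Ly} Lyubeznik asks for a characteristic-free proof of the corresponding theorem for formal power series rings. Our final count depends on degrees of polynomials, and it does not answer that question.

\end{document}
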